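\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem*{menger}{Menger's theorem}
\newtheorem*{fan}{Fan lemma}
\newtheorem*{twopaths}{Two paths theorem}

\title{Short proofs of the fat-triangle and kite linkage theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, Rolek and Yu proved that every $k$-connected graph is $F$-linked for each connected three-vertex multigraph $F$ with at most $k$ edges, and that every $8$-connected graph is kite-linked. Building on their argument, Stephens and Ye lowered $8$ to the optimal value $7$. We give short proofs of both theorems with the optimal constants. The first needs only Menger's theorem. The second needs only Menger's theorem, the two paths theorem and Euler's formula.
\end{abstract}

\maketitle

\section{Introduction}

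Graphs are finite and simple. For a loopless multigraph $F$, a graph $G$ is \emph{$F$-linked} if every injection $V(F)\to V(G)$ extends to a subdivision of $F$ in $G$. The \emph{fat triangle} $F_{k_1,k_2,k_3}$ has three vertices, whose three pairs are joined by $k_1$, $k_2$ and $k_3$ edges. The \emph{kite} is a triangle with a pendant edge.

\begin{theorem}\label{thm:fat}
Let $k_1,k_2\ge1$, $k_3\ge0$ and $k_1+k_2+k_3\le k$. Then every $k$-connected graph is $F_{k_1,k_2,k_3}$-linked.
\end{theorem}

\begin{theorem}\label{thm:kite}
Every $7$-connected graph is kite-linked.
\end{theorem}

Both bounds are sharp. For the first, let $k=k_1+k_2+k_3$ and put the three roots in the larger side of $K_{k-1,k+1}$. For the second, Ellingham, Plummer and Yu \cite{EPY} constructed $6$-connected graphs that are not even $P_4$-linked, where $P_4$ is the four-vertex path.

\subsection*{Previous proofs}
Liu, Rolek and Yu \cite{LRY} proved Theorem~\ref{thm:fat} by a long analysis of the obstruction in Mader's $\mathcal S$-paths theorem; see also \cite{LRY2}. They used it to prove Theorem~\ref{thm:kite} with $8$ in place of $7$. That proof finds a configuration called a flower and optimises it by a four-level extremal choice. It then shows by case analysis that deleting two cycles of the flower leaves a $3$-connected planar graph. It relies on three lemmas of McCarty, Wang and Yu \cite{MWY}, on separating pairs, on $3$-planar graphs and on discharging.

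Stephens and Ye \cite{SY} reached connectivity $7$ by giving a new argument for the existence of a flower and quoting the rest of \cite{LRY}. The result was published jointly in \cite{LRSYY}. These are the simplest earlier proofs I know.

\subsection*{What is new}
The theorems are known; the contribution is their proofs, which are independent of each other and use no lemma from the papers above.

Theorem~\ref{thm:fat} follows from one rerouting argument, without Mader's theorem or induction. Theorem~\ref{thm:kite} is proved directly at connectivity $7$, without flowers, separating pairs, the $3$-connectivity analysis or discharging. The main new step is Claim~\ref{cl:split}, where one application of Menger's theorem gives either a kite or a separation of order at most two. Since $P_4$ is a spanning subgraph of the kite, we also get a short proof that $7$-connected graphs are $P_4$-linked \cite{EPY}.

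Several ideas are borrowed. Minimising the number of edges outside a fixed path system is a standard device \cite[Section~3.5]{D}, and a related rerouting for three terminals appears in \cite{LLZ}. Maximising a component of the complement of a subgraph is the usual method for non-separating paths, a subject going back to Tutte \cite{Tu}. The plan of deleting two cycles and playing planarity against minimum degree comes from \cite{MWY,LRY}.

\section{Tools}

For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$. A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph. Two disjoint sets are \emph{adjacent} if an edge joins them. We write $P[x,y]$ for the subpath of $P$ between $x$ and $y$; a round bracket omits that end. A \emph{separation} of a graph $J$ is a pair $(A,B)$ with $A\cup B=V(J)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|$.

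Any two vertices of a $k$-connected graph are joined by $k$ distinct internally disjoint paths. We also use Menger's theorem with vertex capacities, which follows from the ordinary form by duplicating vertices.

\begin{menger}
Give each vertex a positive integer capacity, and let $X,Y$ be vertex sets. Either there are $k$ paths from $X$ to $Y$, not necessarily distinct, such that no vertex lies on more of them than its capacity, or some vertex set of total capacity less than $k$ meets every path from $X$ to $Y$.
\end{menger}

\begin{fan}
Let $c,t_1,\dots,t_s$ be distinct vertices of a $k$-connected graph, and let $k_1,\dots,k_s$ be positive integers with sum $h\le k$. Then there are $h$ distinct internally disjoint paths, $k_j$ of them from $c$ to $t_j$ for each $j$, with no inner vertex in $\{t_1,\dots,t_s\}$.
\end{fan}

\begin{proof}
Subdivide every edge once. Give $c$ capacity $h$, each $t_j$ capacity $k_j$, and all other vertices capacity $1$. A set of capacity less than $h$ omits $c$ and some $t_j$, and so misses one of $k$ internally disjoint $c$--$t_j$ paths. Menger's theorem therefore gives $h$ paths from $c$ to $\{t_1,\dots,t_s\}$, and the capacities force the stated properties.
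\end{proof}

We need only the following weak form of the classical theorem of Seymour \cite{S} and Thomassen \cite{Th}.

\begin{twopaths}
Let $s_1,t_1,s_2,t_2$ be distinct vertices of a graph $G$. Suppose that $|N(X)|\ge4$ for every nonempty set $X\subseteq V(G)\setminus\{s_1,t_1,s_2,t_2\}$. Then $G$ has disjoint $s_1$--$t_1$ and $s_2$--$t_2$ paths, or $G$ is planar.
\end{twopaths}

\section{Fat triangles: proof of Theorem~\ref{thm:fat}}

Let $a,b,c$ be distinct vertices of a $k$-connected graph. We seek $k_1$ paths from $c$ to $a$, $k_2$ from $c$ to $b$, and $k_3$ from $a$ to $b$.

Fix distinct internally disjoint $a$--$b$ paths $P_1,\dots,P_k$, and let $U$ be their union. By the fan lemma there is a fan $F$ consisting of $k_1$ paths from $c$ to $a$ and $k_2$ paths from $c$ to $b$. Choose $F$ with as few edges outside $U$ as possible. We claim that
\begin{center}
\emph{if $F$ contains an inner vertex of $P_i$, then it contains the first or the last edge of $P_i$.}
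\end{center}
This suffices. Exactly $k_1+k_2$ edges of $F$ are incident with $a$ or $b$, so at least $k-k_1-k_2\ge k_3$ of the paths $P_i$ have no inner vertex in $F$. Add $k_3$ of them to $F$.

Suppose the claim fails for $P=P_i$. If a path of $F$ contains an inner vertex $v$ of $P$, then its tail from $v$ onwards has an edge outside $U$. Indeed, a tail inside $U$ would follow $P$ to $a$ or $b$ and use an end edge of $P$.

Let $x$ and $y$ be the inner vertices of $P$ in $F$ that are nearest along $P$ to $a$ and to $b$, respectively. If some path of $F$ containing $x$ ends at $a$, replace its tail from $x$ by $P[x,a]$. Failing that, if some path of $F$ containing $y$ ends at $b$, replace its tail from $y$ by $P[y,b]$.

In the remaining case $x,y\ne c$, because $k_1,k_2\ge1$. The path of $F$ containing $x$ ends at $b$, and the one containing $y$ ends at $a$; in particular $x\ne y$. Replace both tails at once, the first by $P[x,a]$ and the second by $P[y,b]$. The two paths simply exchange destinations.

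In each case we obtain a fan of the same kind with fewer edges outside $U$, a contradiction. \qed

\section{Kites: proof of Theorem~\ref{thm:kite}}

Let $a,b,c,d$ be distinct vertices of a $7$-connected graph $G$. From now on a \emph{kite} is a cycle through $a,b,c$ together with a $d$--$c$ path that meets the cycle only in $c$. Suppose that $G$ has no kite.

We shall find a subgraph $J$ containing $a,b,c$ such that contracting $J-\{a,b\}$ makes $G$ planar, yet destroys too few edges for this to be possible.

\subsection*{Step 1: the subgraph $J$}

A \emph{frame} is a pair of $a$--$b$ paths $Q_1,Q_2$ with $V(Q_1)\cap V(Q_2)=\{a,b,c\}$. The paths may share the edges $ac$ and $cb$. The vertices before $c$ on these paths form the \emph{$a$-side}, and those after $c$ form the \emph{$b$-side}. By exchanging $Q_1[c,b]$ and $Q_2[c,b]$ and renaming the paths as necessary, we can place any one vertex from each side on $Q_2$.

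Whenever we apply Menger's theorem below, $a,b,c$ have capacity $2$ and all other vertices have capacity $1$.

Choose a maximal connected set $D\subseteq V(G)\setminus\{a,b,c,d\}$, adjacent to both $c$ and $d$, such that
\[
J=G-(D\cup\{d\})
\]
contains a frame. Such a set exists: take a fan with two paths from $c$ to each of $a,b,d$, and use the interior of one of its $c$--$d$ paths that is not a single edge. Let $Q_1,Q_2$ be a frame in $J$.

\begin{claim}\label{cl:J}\leavevmode
\begin{enumerate}
\item[(i)] Every $a$--$b$ path in $J$ contains $c$.
\item[(ii)] Every frame in $J$ contains all vertices of $J$.
\item[(iii)] Each of $a,b$ has at most two neighbours in $J$.
\end{enumerate}
\end{claim}

\begin{proof}
(i) Otherwise $J-c$ has a path from a vertex $x$ on the $a$-side to a vertex $y$ on the $b$-side, with no inner vertex on the frame. We may assume $x,y\in V(Q_2)$. This path forms a cycle with $Q_2[a,x]$, $Q_2[y,b]$ and $Q_1$. A $d$--$c$ path through $D$ completes a kite.

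(ii) Let $I$ be the set of vertices that lie on every frame in $J$, and suppose that $J-I$ has a component $Y$. By the maximality of $D$, every vertex of $J$ adjacent to $D$ lies in $I$. Hence $N(Y)\subseteq I\cup\{d\}$, and $N(Y)$ separates $Y$ from $D$. So $Y$ has at least six neighbours in $I$. We may assume that three of them, $x,y,z$, lie on $Q_1$ in this order from $a$ to $b$. Then $Q_1[a,x]$, $Y$ and $Q_1[z,b]$ yield an $a$--$b$ path $Q$ in $J-y$. By (i), $y\ne c$, so $y\notin V(Q_2)$.

The graph $J-y$ has no frame. By (i) and Menger's theorem, a set of capacity at most $1$ meets all its $a$--$b$ paths. This set meets $Q_2$, so it is a single vertex $y'\in V(Q_2)\setminus\{a,b,c\}$. In every frame in $J$, one path avoids $y$ and therefore contains $y'$. Thus $y'\in I$. So $y'$ lies in neither $Y$ nor $Q_1$, and $Q$ avoids $y'$, a contradiction.

(iii) By (ii), a third neighbour of $a$ or $b$ would give a chord of $Q_1$ or $Q_2$. Shorten that path along the chord. It still contains $c$ by (i), so we get a frame with fewer vertices, contrary to (ii).
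\end{proof}

Put $Z=V(J)\setminus\{a,b\}$. By (ii), $Z$ is connected. Moreover,
\begin{equation}\label{eq:nolink}
\text{every $a$--$b$ path in $G-Z$ meets every path in $G$ from $d$ to $Z$.}
\end{equation}
Indeed, suppose two such paths are disjoint. Stop the second at its first vertex in $Z$, which lies on $Q_2$, say, and continue along $Q_2$ to $c$. The first path forms a cycle with $Q_1$, and we have a kite.

\subsection*{Step 2: a path separating $d$ from $Z$}

By Claim~\ref{cl:J}, $a$ and $b$ are nonadjacent and both have neighbours in $D$. So there is an $a$--$b$ path $P$ with interior in $D$. Let $H$ be the vertex set of the component of $G-(V(J)\cup V(P))$ containing $d$, and choose $P$ to make $H$ as large as possible. Put $W=D\setminus H$, so that $V(G)$ is partitioned into $V(J)$, $W$ and $H$.

By \eqref{eq:nolink}, $H$ is not adjacent to $Z$, so $N(H)\subseteq V(P)$. Let $p_1,\dots,p_m$ be the inner vertices of $P$ adjacent to $H$, in order from $a$ to $b$. Since $N(H)$ separates $d$ from $c$, we have $m\ge5$. The set $W\cup H=D\cup\{d\}$ is connected, so every component of $G[W]$ contains some $p_i$. As $W$ contains the interior of $P$, it follows that $W$ is connected. For every $i$,
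\begin{equation}\label{eq:cut}
\text{$G[W]-p_i$ has no path from $P(a,p_i)$ to $P(p_i,b)$,}
\end{equation}
since otherwise we could reroute $P$ within $W$ to avoid $p_i$, enlarging $H$.

Call an ordered partition $(L,R)$ of $W$ a \emph{split} if one part is empty, or if both parts are connected and adjacent to $H$, with $L$ adjacent to $a$ and $R$ adjacent to $b$. Write $N_J(X)=N(X)\cap V(J)$.

\begin{claim}\label{cl:split}
For every split $(L,R)$, the graph $J$ has a separation $(A,B)$ of order at most $2$ with
\[
\{a\}\cup N_J(L)\subseteq A\qquad\text{and}\qquad\{b\}\cup N_J(R)\subseteq B.
\]
\end{claim}

\begin{proof}
If $L$ is not adjacent to $Z$, take $(\{a,b\},V(J))$. If $R$ is not adjacent to $Z$, take $(V(J),\{a,b\})$. So assume both are adjacent to $Z$. Then $L$ is not adjacent to $b$, since an $a$--$b$ path through $L$ and a path from $d$ to $Z$ through $H\cup R$ would contradict \eqref{eq:nolink}.

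Add to $J$ two new vertices $\ell$ and $r$, with neighbourhoods $N_J(L)$ and $N_J(R)$. Apply Menger's theorem to $\{a,\ell\}$ and $\{b,r\}$ with $k=3$.

Suppose first that a set $S$ of capacity at most $2$ meets all paths between these sets. Meeting $Q_1$ and $Q_2$ already takes capacity $2$, so $S\subseteq V(J)$. Hence $S$ meets every path in $J$ from $\{a\}\cup N_J(L)$ to $\{b\}\cup N_J(R)$. This gives the required separation, with $A\cap B=S$.

Otherwise we have three paths respecting the capacities. Two start at $a$ and one at $\ell$; two end at $b$ and one at $r$. If one runs from $\ell$ to $r$, the other two form a frame in $J$ by Claim~\ref{cl:J}(i). This frame misses the nonempty interior of the $\ell$--$r$ path, contrary to Claim~\ref{cl:J}(ii). So we have an $a$--$b$ path $Q$, an $a$--$r$ path $Q'$ and an $\ell$--$b$ path $Q''$. The path $Q$ lies in $J$ and so contains $c$.

Suppose $c\in V(Q'')$, so that $c\notin V(Q')$. Extend $Q'-r$ through $R$ to $b$, forming a cycle with $Q$. A path from $d$ through $H\cup L$ and then along $Q''-\ell$ to $c$ completes a kite. The case $c\in V(Q')$ is symmetric.

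So $Q'$ and $Q''$ both avoid $c$. By Claim~\ref{cl:J}(i) and (ii), the components of $J-c$ are the two sides of the frame $Q_1,Q_2$. Hence $R$ has a neighbour $x$ on the $a$-side, and $L$ has a neighbour $y$ on the $b$-side. As noted above, $y\ne b$. We may assume $x,y\in V(Q_2)$. Extend $Q_2[a,x]$ through $R$ to $b$, forming a cycle with $Q_1$. A path from $d$ through $H\cup L$ to $y$, followed by $Q_2[y,c]$, again completes a kite.
\end{proof}

\begin{claim}\label{cl:local}
We have $W=\{p_1,\dots,p_m\}$. For $1\le i<m$,
\[
|N_J(p_i)\cup N_J(p_{i+1})|\le4\qquad\text{and}\qquad|N_J(p_i)\cap N_J(p_{i+1})|\le2.
\]
\end{claim}

\begin{proof}
For $i>1$, let $L_i$ be the vertex set of the component of $G[W]-p_i$ containing $P(a,p_i)$. For $i<m$, define $R_i$ likewise from $P(p_i,b)$. Put $L_1=R_m=\emptyset$. By \eqref{eq:cut}, $L_i\cap R_i=\emptyset$; also $p_j\in L_i$ exactly when $j<i$, and $p_j\in R_i$ exactly when $j>i$. By \eqref{eq:cut} and the connectedness of $W$, both $(L_i,W\setminus L_i)$ and $(W\setminus R_i,R_i)$ are splits.

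Fix $i<m$. The split $(W\setminus R_i,R_i)$ has $p_i$ and $p_{i+1}$ in different parts, so Claim~\ref{cl:split} gives the second inequality.

For the first, let $(A,B)$ and $(A',B')$ be the separations given by Claim~\ref{cl:split} for $(L_i,W\setminus L_i)$ and $(W\setminus R_{i+1},R_{i+1})$, respectively. Put $M_i=W\setminus(L_i\cup R_{i+1})$. Then $p_i,p_{i+1}\in M_i$ and $N_J(M_i)\subseteq B\cap A'$. Let
\[
T=(A\cap B)\cup(A'\cap B')\cup\{p_i,p_{i+1}\},\qquad
X=\bigl(M_i\cup(B\cap A')\bigr)\setminus T.
\]
We check that every neighbour of a vertex $x\in X$ lies in $M_i\cup(B\cap A')$.
\begin{itemize}
\item If $x\in M_i$, then $x$ is none of the $p_j$. So it has no neighbour in $H$, $L_i$ or $R_{i+1}$. Its neighbours in $J$ lie in $B\cap A'$.
\item If $x\in B\cap A'$, then $x\notin A\cup B'$. So it has no neighbour in $L_i$ or $R_{i+1}$, and its neighbours in $J$ lie in $B\cap A'$. Also $x\in Z$, because $a\in A$ and $b\in B'$, so it has no neighbour in $H$.
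\end{itemize}
Thus $N(X)\subseteq T$. Since $|T|\le6$ and $d\notin X\cup T$, $7$-connectivity forces $X=\emptyset$. Hence $|B\cap A'|\le4$, which gives the first inequality, and $M_i=\{p_i,p_{i+1}\}$.

Finally, given $w\in W$, take the largest $i<m$ with $w\notin L_i$. Either $w\in L_{i+1}$ or $i+1=m$, and in both cases $w\notin R_{i+1}$. So $w\in M_i=\{p_i,p_{i+1}\}$.
\end{proof}

\subsection*{Step 3: counting edges}

Let $G^*$ be the simple graph obtained from $G$ by contracting $Z$ to a vertex $z^*$. By \eqref{eq:nolink}, it has no disjoint $a$--$b$ and $d$--$z^*$ paths. By Claim~\ref{cl:local}, $N(Z)\subseteq\{a,b,p_1,\dots,p_m\}$.

Every nonempty set $X\subseteq V(G^*)\setminus\{a,b,d,z^*\}$ has at least four neighbours in $G^*$. If $X$ is not adjacent to $z^*$, this holds because its neighbours separate it from $c$ in $G$. Otherwise $X$ contains some $p_i$ adjacent to $z^*$. There are then four paths from $p_i$ to $a,b,d,z^*$ that share only $p_i$: two along $P$, one through $H$, and the edge $p_iz^*$. Each contains a vertex of $N_{G^*}(X)$.

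By the two paths theorem, $G^*$ is planar. It has $n+1$ vertices, where $n=|V(G)\setminus Z|>m$. So Euler's formula gives $|E(G^*)|\le3n-3$.

For $v\notin Z$, let $t(v)$ be the number of neighbours of $v$ in $Z$, and put $s(v)=\max\{t(v)-2,0\}$. By Claim~\ref{cl:J}(iii), $s(a)=s(b)=0$. By Claim~\ref{cl:local}, each $t(p_i)$ is at most $4$, and $t(p_i)+t(p_{i+1})\le6$. Therefore $s(p_i)+s(p_{i+1})\le2$, and pairing consecutive vertices gives $\sum_{i=1}^m s(p_i)\le m+1$. Since $|E(G^*)|=|E(G-Z)|+|N(Z)|$, we obtain
\[
7n\le\sum_{v\notin Z}\deg_G(v)
=2|E(G^*)|+\sum_{v\in N(Z)}\bigl(t(v)-2\bigr)
\le(6n-6)+(m+1)<7n.
\]
This contradiction proves Theorem~\ref{thm:kite}. \qed

\end{document}
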